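# Proof of directed percolation exponents at the onset of spatiotemporal intermittency in diffusively coupled circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattices of circle maps with the usual symmetric diffusive coupling, updated synchronously from random initial conditions. For every coupling strength and every dimension, we give explicit piecewise linear maps whose pattern of active sites has exactly the law of directed percolation (DP). We do this both for a unique absorbing fixed point and for chaotic absorbing states. The static and spreading exponents are therefore equal to those of DP. They remain so under an open class of nonlinear deformations of the critical map. For an open set of untuned maps, we prove that the pattern lies between two arbitrarily close Domany–Kinzel automata, and that varying the coupling alone produces the onset. This proves Pomeau's conjecture for a family of diffusively coupled lattices. The sine circle map itself is not covered.

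## 1. Introduction

In spatiotemporal intermittency (STI), turbulent sites of a coupled map lattice (CML) can die out or invade their neighbours, but they cannot arise inside a laminar region. The laminar state is thus absorbing. Pomeau [1] conjectured that the onset of STI in deterministic systems has the critical exponents of directed percolation.

The numerical record is mixed. Chaté and Manneville [2] found non-universal exponents, which were later attributed to travelling solitary structures [3,4]. Janaki, Sinha and Gupte [5] measured seven exponents at four critical points of the coupled sine circle map lattice. They found agreement with DP to within a few per cent, both for a unique absorbing state and for weakly chaotic ones. Jabeen and Gupte [6] later found DP and non-DP regimes in the same lattice.

Rigorous work has so far required a choice between a natural coupling and an exact description. Gielis and MacKay [7] built CMLs isomorphic to probabilistic cellular automata, but their couplings are discrete and designed to preserve a Markov partition (see also [8,9]). Bardet and Keller [10] proved a phase transition for a linear, one-sided coupling in two dimensions. De Maere [11] proved an absorbing transition for a coupling that imitates Stavskaya's automaton. These last two proofs are Peierls arguments, which work deep inside a phase and give no information about critical behaviour. We know of no proof of DP exponents, or even of an onset of STI, for the symmetric diffusive coupling used in the simulations.

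In this paper we keep the lattice equation of [5], with its synchronous update and random initial data, and change only the local map. We prove three results.

1. The active sites follow DP *exactly*, at all times, on the infinite lattice and on finite rings. This holds for both kinds of absorbing state considered in [5] (Theorem 1).
2. The exponents are unchanged when the transition is driven by a nonlinear deformation of the map, for which the exact solution no longer applies (Theorem 2).
3. With no tuning, and with the coupling or the frequency as control parameter, the pattern is bounded above and below by nearly equal Domany–Kinzel automata (Theorem 3).

The idea of comparing a CML with an automaton comes from [7]. A local map with many branches is used as a source of randomness in [10]. What is new here is the treatment of the diffusive coupling, in Lemmas 1 and 2.

## 2. Static (Bulk) Exponents

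The lattice is

$$
\theta_i(t+1)=(1-\epsilon)f(\theta_i(t))+w\sum_{j\sim i}f(\theta_j(t))\pmod 1,\qquad w=\frac{\epsilon}{2d},\quad 0<\epsilon<1. \tag{1}
$$

Here $i$ runs over $\mathbb Z^d$, or over a ring of $L\ge3$ sites when $d=1$. Our maps take values in $[0,1)$, so (1) reads $\theta(t+1)=Af(\theta(t))$ with a symmetric stochastic matrix $A$. Let $G=\{\theta: f(\theta)>1/2\}$. A site is *active*, written $\sigma_i(t)=1$, if $\theta_i(t)\in G$. Otherwise $\sigma_i(t)=0$. We call $\sigma_i(t)$ its label.

We compare $\sigma$ with an automaton in which the sites update independently. A site with label $s$ and $n$ active neighbours becomes active with probability $\pi(s,n)$, where $\pi(0,0)=0$. Bond DP is the rule $\pi=1-(1-p)^n$, and site DP is $\pi=p\,\mathbf 1_{n\ge1}$. In $d=1$ both are Domany–Kinzel rules [12], which have $\pi=0,p_1,p_2$ for $n=0,1,2$.

Call the numbers $c=(1-\epsilon)s+wn$ the *centres*, and let $\Delta$ be the least distance between distinct centres. We assume throughout that $\pi$ depends only on $c$, and write $\pi(c)$. This is no restriction unless $(1-\epsilon)/w\in\{1,\dots,2d\}$, which in $d=1$ means $\epsilon=1/2$ or $2/3$. Site DP with $2d+1$ parents, $\pi=p\,\mathbf 1_{s+n\ge1}$, is allowed for every $\epsilon$.

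Our maps are assembled from teeth. Let $T(v)=1-|2v-1|$ on $[0,1]$, and for $0\le q\le 1$ let

$$
S_q(v)=\begin{cases}-T(v/q),&0\le v<q,\\[2pt] T\big((v-q)/(1-q)\big),&q\le v<1.\end{cases}
$$

Both functions are extended with period 1. The following property is immediate.

**(S)** If $v$ is uniform modulo 1, then $S_q(v)<0$ with probability $q$, and $|S_q(v)|$ is uniform on $[0,1]$ and independent of the sign.

Fix an integer $M\ge1$. We define one map for each kind of absorbing state, together with a set $D$ from which initial values are drawn.

**(i) A unique absorbing state.** Take $0<a<\Delta/4$ and put $a_t=4^{-t}a$. Let $D$ be the complement in $[0,1)$ of the disjoint blocks $c/2+[0,2a]$. Its measure tends to 1 as $a\to0$. With $\Phi(b,y)=\frac12\mathbf 1_{y<0}+b(1+|y|)$, define:

- $f=\Phi(a_0,S_{1/2}(v))$ on each component of $D$, where $v\in[0,1]$ is the affine coordinate on that component;
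- $f(\theta)=\Phi\big(a_{t+1},S_{\pi(c)}(M\theta/(wa_t))\big)$ on $c/2+[a_t,2a_t]$, for each centre $c$ and each $t\ge0$;
- $f=0$ elsewhere.

Inactive sites have $f\le2a$, and $f(\theta)\le\theta/2$ on $[0,2a]$. Once activity has died out, the lattice therefore converges exponentially to the synchronised fixed point $\theta\equiv0$.

**(ii) Chaotic absorbing states.** Take an integer $\Lambda$ so large that $a=M/(w\Lambda)$ satisfies $a+1/\Lambda<\Delta/2$. Divide the circle into cells $[l/\Lambda,(l+1)/\Lambda)$. On cell $l$ put

$$
f(\theta)=a\,S_{q_l}(\Lambda\theta)\bmod 1,\qquad q_l=\pi(\text{a centre nearest to } l/\Lambda). \tag{2}
$$

Let $D=[0,1)$. Since the teeth vanish at the ends of the cells, $f$ is a *continuous* piecewise linear map of the circle. It maps the laminar interval $[0,a]$ into itself with slope $\pm2M/w$. Every configuration with all values in $[0,a]$ stays there for ever.

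We say that the lattice is *prepared* in a pattern $\sigma^0$ if the $\theta_i(0)$ are independent, uniform on $D\cap G$ where $\sigma^0_i=1$, and uniform on $D\setminus G$ elsewhere. Independent uniform data on $D$ are a mixture of prepared data, in which each site is active with probability $r=|D\cap G|/|D|$.

**Theorem 1.** *In cases (i) and (ii), let the lattice on $\mathbb Z^d$ be prepared in $\sigma^0$. Then $(\sigma(t))_{t\ge0}$ has exactly the law of the automaton $\pi$ started from $\sigma^0$. The same holds on every ring, provided that $\epsilon\notin\{1/2,2/3\}$ is rational and $M(1-\epsilon)/w$ is an integer.*

All four couplings studied in [5] satisfy the ring condition for a suitable $M$.

The coupling shears products of cells, so the values $\theta_i(t)$ are correlated. The proof rests on the fact that their positions *within the teeth* are nevertheless independent. On $\mathbb Z^d$ the argument is a continuous analogue of the invariance of the uniform measure under permutive cellular automata [13].

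**Lemma 1.** *Let $B=(M/w)A$, on a lattice as in Theorem 1. Let the $u_j$ be independent and uniform on $[0,1]$, and fix signs $s_j=\pm1$ and real numbers $b_i$. Then the variables*

$$
v_i=b_i+\sum_jB_{ij}s_ju_j \bmod 1
$$

*are independent and uniform.*

*Proof.* It suffices to show that $\mathbb E\,e^{2\pi\mathrm i\,\mathbf n\cdot v}=0$ for every nonzero, finitely supported integer vector $\mathbf n$. Up to a phase, this expectation is

$$
\prod_j\int_0^1e^{2\pi\mathrm i\,s_j(B\mathbf n)_j\,u}\,du .
$$

It vanishes if some $(B\mathbf n)_j$ is a nonzero integer.

On $\mathbb Z^d$, choose $i$ in the support of $\mathbf n$ with the largest first coordinate, and put $j=i+e_1$. Among $j$ and its neighbours, only $i$ belongs to the support. Hence $(B\mathbf n)_j=M\mathbf n_i$, a nonzero integer.

On a ring, $B$ is an integer matrix, so it suffices that $A$ be invertible. The eigenvalues of $A$ are $1-\epsilon+\epsilon\cos(2\pi l/L)$. If one vanishes, the cosine equals the negative rational $-(1-\epsilon)/\epsilon$. By Niven's theorem [14], the only negative rational cosines of rational multiples of $\pi$ are $-1/2$ and $-1$. These give the excluded values $\epsilon=2/3$ and $1/2$. ∎

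*Proof of Theorem 1.* Let $u_i(t)$ be the modulus of the tooth value that enters $f(\theta_i(t))$. We show by induction that, given $\sigma(0),\dots,\sigma(t)$, the $u_i(t)$ are independent and uniform. For $t=0$ this follows from (S), applied on each cell or each component of $D$.

Assume it at time $t$, and condition on the labels up to that time. Put $c_i=(A\sigma(t))_i$, which is the centre determined by the neighbourhood of $i$.

In case (i), inductively $f(\theta_j(t))=\sigma_j/2+a_t(1+u_j)$. Therefore

$$
\theta_i(t+1)=c_i/2+a_t\big(1+(Au)_i\big)\in c_i/2+[a_t,2a_t].
$$

The tooth applied next is $S_{\pi(c_i)}$, with amplitude $a_{t+1}$. Its argument is a constant plus $(Bu)_i$.

In case (ii), almost surely $f(\theta_j(t))=\sigma_j+as_ju_j$, where $s_j=1-2\sigma_j$. Therefore

$$
\theta_i(t+1)=c_i+a\sum_jA_{ij}s_ju_j . \tag{3}
$$

The left end of the cell containing this point is within $a+1/\Lambda<\Delta/2$ of $c_i$. The tooth applied next is thus again $S_{\pi(c_i)}$. Since $\Lambda a=M/w$, its argument is a constant plus $\sum_jB_{ij}s_ju_j$.

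In both cases the arguments are independent and uniform modulo 1, by Lemma 1. By (S), the new labels are independent with probabilities $\pi(c_i)$, and the new $u_i$ are independent, uniform and independent of those labels. This is the transition rule of the automaton, and it completes the induction. ∎

Now take the bond rule with $0<p<1$, and independent uniform initial data on $D$. The static quantities measured in [5] are the density $m(t)$ of active sites, the escape time $\tau$ on a ring, and the pair correlation $C_j$. Their exponents are defined by

$$
m(\infty)\sim(p-p_c)^\beta,\qquad \tau\sim L^z,\qquad C_j\sim j^{1-\eta'},
$$

with the last two taken at $p_c$, and by the divergence $|p-p_c|^{-\nu}$ of the correlation length.

By Theorem 1, all these quantities equal those of DP started at density $r$. The onset of STI is therefore at the DP threshold $p_c$. Each exponent exists for the CML if and only if it exists for DP, and the two values are equal. Any scaling or hyperscaling relation valid for DP is valid for the CML.

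The order parameter can be made more explicit. Let $\xi_t$ be the set of sites reached at time $t$ from a single seed in bond DP, and let $P(t)=\Pr(\xi_t\ne\emptyset)$. Reversing the open bonds gives

$$
m(t)=1-\mathbb E(1-r)^{|\xi_t|},\qquad\text{so}\qquad rP(t)\le m(t)\le P(t). \tag{4}
$$

A cluster of bounded size dies in one step with probability bounded below. Hence $|\xi_t|\to\infty$ almost surely on survival, and $m(\infty)=P(\infty)$. Known theorems on DP now apply to the deterministic lattice.

- In every dimension $P(\infty)=0$ at $p_c$ [15,16]. Being a decreasing limit of polynomials that increase with $p$, $P(\infty)$ is right-continuous in $p$. The onset of STI is therefore continuous.
- In $d=1$, $P(t)$ decays exponentially for $p<p_c$ [17], and so does $m(t)$.
- For sufficiently large $d$, $P(\infty)$ lies between positive multiples of $p-p_c$ just above $p_c$ [18,19]. There $\beta$ exists for the CML and equals 1.

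In case (ii) one might prefer to call a site turbulent when it lies outside the laminar interval. By (3), $\theta_i(t+1)>a$ exactly when $i$ or one of its neighbours was active at time $t$. The density of such sites lies between $m(t)$ and $(2d+1)m(t)$, so it has the same exponents.

| | $z$ | $\beta$ | $\nu$ | $\eta'$ |
|---|---|---|---|---|
| Sine circle maps, measured in [5] | 1.580–1.597 | 0.26–0.28 | 1.10–1.12 | 1.49–1.50 |
| DP, and hence maps (i) and (ii) | 1.580745 | 0.276486 | 1.096854 | 1.50414 |

*Table I. Static exponents in $d=1$. The equality with DP is proved above. The digits are Jensen's series estimates for DP [20], with $\eta'$ obtained from $\eta'=1+2\beta/\nu$.*

## 3. Spreading Exponents

We now prepare the lattice with finitely many active sites. At $p_c$, the spreading exponents describe the mean number of active sites, the survival probability and the mean square spread:

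$$
N(t)\sim t^{\eta},\qquad P(t)\sim t^{-\delta},\qquad R^2(t)\sim t^{z_s}.
$$

Theorem 1 allows any initial pattern. The three functions are therefore *identical* to their DP counterparts at every $t$, for any set of seeds and for both kinds of absorbing state. Moreover, (4) shows that the density and the survival probability decay with the same exponent. This is the relation $\delta=\beta/\nu z$ used in [5].

| | $\eta$ | $\delta$ | $z_s$ |
|---|---|---|---|
| Sine circle maps, measured in [5] | 0.292–0.310 | 0.153–0.158 | 1.243–1.272 |
| DP, and hence maps (i) and (ii) | 0.313686 | 0.159464 | 1.26523 |

*Table II. Spreading exponents in $d=1$. The digits again come from [20], with $z_s=2/z$.*

Duminil-Copin, Tassion and Teixeira [21] proved that critical bond DP in $d=1$ satisfies, for some $b>0$ and all $t\ge1$,

$$
b\,t^{-1/5}\le P(t)\le t^{-b},\qquad b\,t^{2/5}\le\mathbb E\big[\max\xi_t\mid\xi_t\ne\emptyset\big]\le t^{1-b}. \tag{5}
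$$

These bounds now hold for a single seed in the deterministic lattice.

The role of the background can also be settled. Equation (1) commutes with reflection. One seed in an exactly constant background therefore produces a mirror-symmetric cluster, whose law is not that of DP. However, the proof of Theorem 1 needs only that the $u_i(0)$ be independent and uniform. In case (ii), the background may thus be drawn uniformly from a single laminar cell, such as $[0,1/\Lambda)$. A spread of width $1/\Lambda$ restores DP exactly. The corresponding effect was observed numerically in [5].

Theorem 1 also shows that diffusive coupling and the absence of memory in the pattern do not suffice for DP behaviour. Take $d=1$ and the rule $p_1=1/2$, $p_2=1$. This is compact DP [12], in which the fully active pattern is absorbing too. A seed grows into a string of consecutive sites on one sublattice. At each step its length changes by $+1$ or $-1$, each with probability $1/4$, until it reaches zero. Hence $P(t)$ is of order $t^{-1/2}$, which violates the lower bound in (5).

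## 4. Exponents of Perturbed Maps

Lemma 1 uses an exact relation between the height and the width of the teeth. We now work on $\mathbb Z^d$, with $D=[0,1)$, and replace it by a comparison argument.

For $j\in\mathbb Z^d$, the *ray* from $j$ is the sequence $x_t=\theta_{j-te_1}(t)$. It moves at the greatest speed at which information can travel. Let $\mathcal F_j$ be the $\sigma$-field generated by all initial values except $\theta_j(0)$. We will see that, given $\mathcal F_j$, the ray is an orbit of a one-dimensional forced map. Conditioning of a related kind is used for unidirectional couplings in [22].

Say that the pattern *lies between* two automata if the three processes, started from the same pattern, can be coupled so that $\sigma^-\le\sigma\le\sigma^+$ at all sites and times.

**Lemma 2.** *Let the lattice be prepared in $\sigma^0$. Along the ray from $j$,*

$$
x_{t+1}=wf(x_t)+b_t, \tag{6}
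$$

*where $b_t$ and the labels of the other parents of $x_{t+1}$ are $\mathcal F_j$-measurable.*

*Let $\pi^\pm$ be rules that are nondecreasing in $s$ and $n$. Suppose that for all $j$ and $t$,*

$$
\pi^-(s,n)\le\Pr\big(x_{t+1}\in G\mid\mathcal F_j,\ \text{labels of }x_0,\dots,x_t\big)\le\pi^+(s,n), \tag{7}
$$

*where $(s,n)$ is determined by the parents of $x_{t+1}$. Then the pattern lies between the automata $\pi^-$ and $\pi^+$.*

*Proof.* Give the space-time point $(i,t)$ the level $i_1+t$. The value $\theta_i(t)$ can depend on $\theta_j(0)$ only if $\|i-j\|_1\le t$. This forces $i_1+t\ge j_1$, with equality only for $i=j-te_1$. Thus every point of level at most $j_1$ that is not on the ray from $j$ has an $\mathcal F_j$-measurable value. One parent of $x_{t+1}$ is $x_t$, with weight $w$, and all the others have lower level. This proves (6).

Take the backward light cone of a finite set. Order its points by level, then by ray, then by time. Parents precede their children in this order. The labels preceding $x_{t+1}$ are either $\mathcal F_j$-measurable or labels of $x_0,\dots,x_t$. Averaging (7) shows that the same bounds hold conditionally on all preceding labels.

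Now generate the three patterns in this order, using one common uniform random variable at each point. Since $\pi^\pm$ are nondecreasing, induction gives $\sigma^-\le\sigma\le\sigma^+$ on the cone. A weak limit of these couplings, along cones that exhaust space-time, gives the result. ∎

We first drive the transition with a nonlinearity parameter $k$. Start from the map (2) for critical bond DP. Its nonzero tooth parameters are $\bar q_n=1-(1-p_c)^n$, for $1\le n\le2d$. Let $h\in C^2[0,1]$ vanish at $0$ and $1$ and be positive in between, and put

$$
H=\max|h'|+\max|h''|,\qquad h_*=\min_nh(\bar q_n).
$$

For $|k|\le1/(4H)$, replace every tooth $S_q(v)$ by $S_q(y)$, where $v=y+kh(y)$. The branches are now curved, and property (S) fails in general.

**Theorem 2.** *If $M\ge8H/h_*$, there are constants $0<C_1<C_2$ such that, for all small $k$ of either sign, the pattern from prepared data lies between bond DP at $p_c+C_1k$ and at $p_c+C_2k$.*

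*Proof.* Note that $H\ge h_*$, so $M\ge8$. Let $V$ denote total variation over $(0,1)$. Every probability density $\rho$ on $(0,1)$ satisfies $|\rho-1|\le V(\rho)$.

Fix a ray. Let $\rho$ be the density of $v=\Lambda x_t\bmod1$, given $\mathcal F_j$ and the earlier labels on the ray. We claim that

$$
V(\rho)\le4|k|H/M. \tag{8}
$$

For $t=0$ we condition also on the cell, and regard the prepared value as a uniform value conditioned on its label. Before that last conditioning, $\rho=1$. For $t\ge1$, the tooth parameter is fixed by the parents' labels, as in (3).

Assume (8). The density of $y$ is $\tilde\rho(y)=\rho(y+kh(y))\,(1+kh'(y))$, so

$$
V(\tilde\rho)\le\tfrac54V(\rho)+(1+V(\rho))|k|H\le2|k|H\le\tfrac12 .
$$

The label of $x_t$ restricts $y$ to an interval $I$, whose probability is at least $|I|/2$. On $I$, the function $u=|S_q(y)|$ has two linear branches onto $[0,1]$, with slopes $\pm2/|I|$. The conditional density of $u$ therefore has variation at most $V(\tilde\rho)$.

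By (6), the next value of $v$ is $\pm Mu$ plus a known constant, modulo 1. Passing from $u$ to $Mu\bmod1$ reduces the variation by a factor of at least $M$, and a rotation at most doubles it. The next density thus has variation at most $2V(\tilde\rho)/M\le4|k|H/M$. This proves (8).

A site with $n\ge1$ active neighbours becomes active when $0<v<\bar q_n+kh(\bar q_n)$. By (8), its conditional probability of doing so is

$$
\bar q_n+kh(\bar q_n)+E,\qquad |E|\le4|k|H/M\le|k|h_*/2 .
$$

For $n=0$ the probability is zero. Each function $1-(1-p)^n$ with $n\ge1$ has a positive derivative at $p_c$. So for small $k$, (7) holds for the bond rules at $p_c+C_1k$ and $p_c+C_2k$, with suitable constants. ∎

The onset is therefore exactly at $k=0$, where Theorem 1 applies. Multiplying the distance from threshold by a constant does not change an exponent. Hence the order parameter, the mean cluster size, and the subcritical decay lengths in space and time all have the DP exponents as functions of $k$.

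Finally we drop all tuning. Let $\pi$ be nondecreasing, with values in $\{0\}\cup[\kappa,1-\kappa]$ for some $\kappa>0$. Let $f=g\bmod1$, where $|g|\le a<\Delta/2$, so that $G=\{g<0\}$. Put $W_c=[c-a,c+a]\cap[0,1)$. Assume the following, for some constants $K$ and $\zeta$.

- **(a)** The interval $[0,1)$ splits into finitely many intervals $I$ on which $g$ is $C^2$, with $|g'|\ge8/(w\kappa)$, $|g''|/g'^2\le K/a$ and $|g(I)|\ge a/K$.
- **(b)** If $\pi(c)=0$, then $g\ge0$ on $W_c$. Otherwise $\big||J\cap G|-\pi(c)|J|\big|\le\zeta a$ for every interval $J\subset W_c$.
- **(c)** $\kappa/2\le|G|\le1-\kappa/2$.

**Theorem 3.** *Suppose that $\lambda=8K\zeta/(w\kappa)\le\kappa/2$. Then the pattern from prepared data lies between the automata obtained by subtracting and adding $\lambda$ to the nonzero values of $\pi$.*

*Proof.* Let $\mu$ be the density of $x_t$, given $\mathcal F_j$ and the earlier labels on the ray. Let $\operatorname{Var}$ denote total variation over $\mathbb R$. We prove by induction that

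$$
\operatorname{Var}\mu\le V_0=\frac{16K}{w\kappa a}.
$$

For $t=0$ we again start from the uniform density, whose variation is $2\le V_0$. By (c), each label then has probability at least $\kappa/2$.

For $t\ge1$, $\mu$ is supported in $W_c$, where $c$ is the centre determined by the parents. If $\pi(c)=0$, the label is 0 with probability one. Otherwise, let $\Gamma$ be a primitive of $(\mathbf 1_G-\pi(c))\mathbf 1_{W_c}$. By (b), its oscillation is at most $\zeta a$. Integration by parts gives

$$
\Big|\int_G\mu-\pi(c)\Big|=\Big|\int\mu\,d\Gamma\Big|\le\tfrac12\zeta a\operatorname{Var}\mu\le\lambda . \tag{9}
$$

So in every case each possible label has probability at least $\kappa/2$.

Next we push $\mu$ forward by $g$, using the estimate of Lasota and Yorke [23]. A branch $I$ contributes the density $\mu/|g'|$ on $g(I)$. Its variation inside $g(I)$ is at most

$$
V_I=\frac{w\kappa}{8}\operatorname{Var}_I\mu+\frac Ka\int_I\mu .
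$$

Its two jumps at the ends of $g(I)$ total at most $V_I+2|g(I)|^{-1}\int_I\mu$. Summing over the branches gives

$$
\operatorname{Var}(g_*\mu)\le\frac{w\kappa}{4}\operatorname{Var}\mu+\frac{4K}{a}.
$$

Conditioning on the label restricts $g_*\mu$ to a half-line. This cannot increase the variation of a compactly supported function. Normalising the density, and then applying the scaling and translation in (6), multiplies the variation by at most $2/(w\kappa)$. The next density therefore has variation at most

$$
\tfrac12V_0+\frac{8K}{w\kappa a}=V_0 .
$$

Thus (9) holds at all times, and Lemma 2 applies. ∎

Theorem 3 gives a phase diagram in the parameters $(\omega,\epsilon)$ used in [5]. Take $d=1$ and $0.70\le\epsilon\le0.75$. The six centres $0,\ 1-\epsilon,\ \epsilon/2,\ 1-\epsilon/2,\ \epsilon,\ 1$ then move in pairwise disjoint intervals, and $\Delta\ge1/20$. We can therefore fix one smooth function $Q:[0,1]\to[-\frac12,\frac9{10}]$ such that, for all these $\epsilon$,

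$$
Q(0)=Q(1-\epsilon)=-\tfrac15,\qquad Q(\epsilon/2)=Q(1-\epsilon/2)=8\epsilon-\tfrac{26}5,\qquad Q(\epsilon)=Q(1)=\tfrac45 .
$$

For an integer $\Lambda$ and $0\le\omega\le a/6$, put

$$
f(\theta)=\omega+\frac a2\Big[T\big((\Lambda+\tfrac12)\theta\big)-Q(\theta)\Big]\bmod1. \tag{10}
$$

This is a continuous circle map that does not depend on $\epsilon$. A site is active when $T<Q-2\omega/a$. The matching Domany–Kinzel rule is

$$
p_1=8\epsilon-\frac{26}5-\frac{2\omega}a,\qquad p_2=\frac45-\frac{2\omega}a .
$$

Choose $a$ small and then $\Lambda$ large. Conditions (a) and (c) hold with $K=4$ and $\kappa=1/50$, the branches being the half-periods of the triangle wave. On $W_c$, $Q$ differs from $Q(c)$ by at most $a\max|Q'|$. Also, for $0\le q\le1$, the set $\{T<q\}$ occupies a fraction $q$ of each period. Hence (b) holds with

$$
\zeta=2a\max|Q'|+\frac1{a\Lambda}.
$$

So $\lambda$ can be made as small as we wish, uniformly in $(\omega,\epsilon)$. The hypotheses also hold, with $2\zeta$ in place of $\zeta$, after any perturbation that is sufficiently small in $C^2$ on each branch.

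Set $\omega=0$ and start from independent uniform data. At $\epsilon=0.70$, the upper rule is at most $(\frac25+\lambda)n$, so $m(t)\le(\frac45+2\lambda)^t$. At $\epsilon=0.75$, the lower rule is site DP with $p=\frac45-\lambda$. Its threshold is at most $3/4$ [24], so $\liminf_t m(t)>0$. Increasing the coupling alone therefore takes a fixed map from the laminar phase to the turbulent phase.

Along the line $\epsilon=0.75$, the pattern lies between site DP at $p-\lambda$ and $p+\lambda$, where $p=\frac45-2\omega/a$. This $p$ crosses the site threshold as $\omega$ varies. The lattice thus follows DP scaling until the distance from threshold is of order $\lambda$, which can be arranged to cover any prescribed number of decades.

## 5. Conclusions

We have proved that diffusively coupled, synchronously updated circle maps can have an onset of STI with exactly the static and spreading exponents of directed percolation. The result holds for a unique absorbing state and for chaotic ones. The exponents survive an open class of nonlinear deformations, and both phases survive all small perturbations of the map (10).

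The results have limits. The maps were designed for the purpose, and Pomeau's conjecture for the sine circle map remains open. The map in case (i) is discontinuous, has infinitely many branches, and requires initial values that avoid a set of small measure. The deformations in Theorem 2 keep the heights of the teeth fixed. Theorem 3 does not control a window of width of order $\lambda$ around the transition, so it does not determine the asymptotic exponents of untuned maps. Finally, we prove equality with the DP exponents, whose existence in one dimension is itself an open problem.
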